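# An elementary proof that quasicomplete $k$-surfaces have geodesic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract:** G. Smith proved that the metric completion of a quasicomplete surface of constant positive extrinsic curvature in a 3-dimensional space-form has geodesic boundary, and that this boundary is carried into geodesics of the ambient space. His argument rests on Labourie's compactness theorem. We give a short proof which uses neither a compactness theorem for surfaces nor any elliptic theory. The Codazzi equation turns the problem into one about a planar gradient map, and the result follows from the finiteness of the area of its image.

**1 - Introduction.** Let $X^m_c$ be the complete, simply-connected, $m$-dimensional manifold of constant sectional curvature $c$. Surfaces will be smooth, connected and without boundary. An immersed surface $(S,e)$ in $X^3_c$, with fundamental forms $\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$, is called *quasicomplete* if $\mathrm{I}+\mathrm{III}$ is a complete metric. It is called a *$k$-surface* if, in addition, its extrinsic curvature is a constant $k>0$.

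The metric $\mathrm{I}$ of a $k$-surface has constant curvature $K:=c+k$, but need not be complete. We write $d$ for its distance function, $\overline S$ for the metric completion of $(S,d)$, and $\partial S$ for $\overline S\setminus S$. Our aim is to give an elementary proof of the main theorem of Smith's paper [11].

**Theorem 1.1, Smith (2022)**

*Let $(S,e)$ be a $k$-surface in $X^3_c$. There is exactly one $X^2_K$-structure with geodesic boundary on $\overline S$ which extends that of $S$. The immersion $e$ has a continuous extension $\overline e:\overline S\to X^3_c$, and the restriction of $\overline e$ to each component of $\partial S$ is a local isometry into a geodesic of $X^3_c$.*

Two consequences are drawn in [11], and we include their short deductions.

**Corollary 1.2**

*Between any two points of a $k$-surface there is a length-minimising geodesic of $\mathrm{I}$. There is only one if the surface is simply-connected and $K<0$.*

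**Theorem 1.3**

*If $k>\mathrm{Max}(0,-c)$, then every $k$-surface in $X^3_c$ is a geodesic sphere.*

The only earlier proof of Theorem 1.1 that we know of is the original one. It starts from Labourie's compactness theorem [4], which comes from the theory of pseudo-holomorphic curves. It then controls the lines of curvature near $\partial S$ through a series of semicontinuity lemmas on the compactified space of marked $k$-surfaces.

We work instead with one surface in one projective chart. There, a positive multiple of $\mathrm{II}$ is the derivative of a map $\xi$ into $\mathbb R^2$, which we call the slope map. Quasicompleteness makes the domain of $\xi$ convex and makes $\xi$ diverge at $\partial S$. On the other hand, the image of $\xi$ has finite area, and is therefore thin near infinity. Any point close to $\partial S$ thus has almost the same slope as certain points a definite distance away. The integral of $\mathrm{II}$ along the segments joining these points is small, so that, in the limit, the segments lie in $\partial S$ and are mapped to geodesics.

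**Remark 1.1.** The closest related results concern the Monge–Ampère equation. Bonsante, Seppi and Smillie [1] use barriers to show that an entire spacelike surface of pinched positive extrinsic curvature in Minkowski 3-space has Gauss image bounded by geodesics. The relation between infinite slope and the shape of the boundary is studied by Nie and Seppi [7] and by Nie [6]. None of these results is used below.

**2 - Acknowledgements.** The three statements above, and the doubling argument for Theorem 1.3, are due to Smith [11]. The local representation of Codazzi tensors by potentials in constant curvature is classical (see Ferus [3]), and its projective form is familiar from the theory of support functions, as in [1]. The map $F$ of Lemma 3.2 is a localised version of Lewy's transformation, as used by Nitsche [8] and Minty [5]. Convexity criteria akin to that lemma are given by Schnürer [9] and by Shima and Yagi [10]. Measuring the image of a gradient map is Alexandrov's idea, and Lemma 4.3 is in the spirit of Caffarelli's localisation theorem [2].

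**3 - The slope map.** Let $(S,e)$ be a $k$-surface. Since $k>0$, we may choose its unit normal so that $\mathrm{II}$ is positive definite. Being $1$-Lipschitz, $e$ has a continuous extension $\overline e$ to $\overline S$.

Until the proof of Theorem 1.1, we suppose that $S$ is simply-connected. There is then a local isometry $\phi:S\to X^2_K$, which likewise extends to a $1$-Lipschitz map on $\overline S$. We fix a point $p\in\partial S$, since there is nothing to prove when this set is empty.

We first choose projective coordinates $x=(x_1,x_2)$ centred on $\phi(p)$. If $K=0$, take cartesian coordinates and set $\rho:=1$. Otherwise, view $X^2_K$ as a sphere about the origin of $\mathbb R^3$, or as a sheet of a hyperboloid in $\mathbb R^{2,1}$, with $\phi(p)$ on the positive third axis. Use the radial parametrisation
$$P(x):=\rho(x)\,(x_1,x_2,2),\qquad |x|<2,$$
where $\rho>0$ is the normalising factor.

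In each case, $B:=\{|x|<1\}$ is a geodesic disc about $\phi(p)$, of radius $R$, say, and the minimising geodesics between points of $\overline B$ are the straight segments. With $\theta_i:=\partial_i\log\rho$, the Levi-Civita connection is
$$\nabla_{\partial_i}\partial_j=\theta_i\partial_j+\theta_j\partial_i.\tag{0.1}$$
Indeed, this is clear when $K=0$, and otherwise $\partial_i\partial_jP-\theta_i\partial_jP-\theta_j\partial_iP$ is a multiple of the normal vector $P$.

We set $B':=\{|x|<1/2\}$. The symbols $|\cdot|$, $\langle\cdot,\cdot\rangle$ and $D$ will refer to the euclidean structure of the coordinate plane. By means of $\phi$, we use $x$ as a local coordinate on $S\cap\phi^{-1}(B)$. Over this set we define the symmetric, positive-definite matrix $M$ by
$$M_{ij}:=\rho^{-1}\,\mathrm{II}(\partial_i,\partial_j).\tag{0.2}$$

**Lemma 3.1**

*The $\mathbb R^2$-valued $1$-form $M\,dx$ is closed, and there is a constant $C$ such that*
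$$\mathrm{Det}(M)\leqslant C\qquad\text{and}\qquad \mathrm{I}+\mathrm{III}\leqslant C\big(|dx|^2+|M\,dx|^2\big).\tag{0.3}$$

**Proof:** By (0.1),
$$\rho^{-1}(\nabla_{\partial_i}\mathrm{II})(\partial_j,\partial_l)=\partial_iM_{jl}-(\theta_iM_{jl}+\theta_jM_{il}+\theta_lM_{ij}).$$
The term in parentheses on the right is symmetric in $i$ and $j$, and so is the left-hand side, by the Codazzi equation. Hence $\partial_iM_{jl}=\partial_jM_{il}$, that is, $M\,dx$ is closed.

If $G$ is the matrix of $\mathrm{I}$, then $\mathrm{Det}(M)=k\rho^{-2}\mathrm{Det}(G)$, and $\mathrm{III}$ has matrix $\rho^2MG^{-1}M$. Since $\rho^{\pm1}$ and $G^{\pm1}$ are continuous functions of $x\in\overline B$, they are bounded, and (0.3) follows. $\square$

**Lemma 3.2**

*Every connected component $U$ of $S\cap\phi^{-1}(B)$ is mapped by $\phi$ diffeomorphically onto a convex open set $\Omega\subseteq B$. Upon identifying $U$ with $\Omega$, there is a map $\xi:\Omega\to\mathbb R^2$, with $D\xi=M$, whose restriction to $\Omega\cap\overline{B'}$ is proper.*

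**Proof:** Let $\xi$ be a primitive of $M\,dx$ on the universal cover $\tilde U$ of $U$. Set $w(x):=-\frac12\log(1-|x|^2)$ and $N:=D^2w$, so that
$$\langle Nu,u\rangle=\frac{|u|^2}{1-|x|^2}+2\langle Dw,u\rangle^2.$$
Define $F:\tilde U\to\mathbb R^2$ by
$$F:=\xi+Dw(x).\tag{0.4}$$
Its derivative $M+N$ is positive definite, and so $F$ is a local diffeomorphism.

We claim that the pull-back through $F$ of the euclidean metric is complete. It suffices to show that every path $[0,T[\,\to\tilde U$ of unit speed for this metric, with $T<\infty$, has a limit. Along such a path, $|(M+N)\dot x|=1$, so that
$$|\dot x|^2+\dot w^2\leqslant\langle(M+N)\dot x,\dot x\rangle\leqslant|\dot x|.$$
Thus $|\dot x|\leqslant1$ and $|\dot w|\leqslant1$. In particular, $w$ is bounded along the path, and $x$ remains in a compact subset of $B$. It follows that $N$ is bounded along the path, and hence so is $|M\dot x|\leqslant1+|N\dot x|$.

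By (0.3), the projection of the path to $S$ has finite length for $\mathrm{I}+\mathrm{III}$, and by quasicompleteness it converges. Its limit lies in $\phi^{-1}(B)$, and therefore in $U$. The path thus converges in $\tilde U$, which proves the claim.

A local isometry from a complete, connected surface to the plane is a covering map, and so $F$ is a diffeomorphism onto $\mathbb R^2$. The map $x\circ F^{-1}:\mathbb R^2\to B$ has symmetric, positive-definite derivative $(M+N)^{-1}$. It is therefore the gradient of a strictly convex function $h:\mathbb R^2\to\mathbb R$, and in particular is injective. Hence $\tilde U=U$, and $\phi$ maps $U$ diffeomorphically onto $\Omega:=Dh(\mathbb R^2)$.

A point $a$ lies in $\Omega$ if and only if the strictly convex function $h-\langle a,\cdot\rangle$ has a critical point, that is, if and only if this function tends to $+\infty$ at infinity. This condition is preserved by convex combinations, and so $\Omega$ is convex. Finally, $F:\Omega\to\mathbb R^2$ is a homeomorphism and $F-\xi$ is bounded on the relatively closed subset $\Omega\cap\overline{B'}$, so that $\xi$ is proper on this subset. $\square$

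We call $\xi$ the *slope map*. For distinct points $a,b\in\Omega$,
$$\langle\xi(b)-\xi(a),b-a\rangle=\int_0^1\big\langle M_{a+t(b-a)}(b-a),b-a\big\rangle\,dt>0.\tag{0.5}$$

We now choose $U$. Let $W$ be the open ball of radius $R$ about $p$ in $\overline S$. The set $S\cap W$ is connected, since any two of its points are joined within it, by almost minimising paths, to any point of $S$ close enough to $p$. It lies in $\phi^{-1}(B)$, and we take $U$ to be the component containing it.

Since $\phi$ is $1$-Lipschitz and $\Omega$ is convex, $\phi|_U$ preserves distances. It thus extends to an isometry from the closure of $U$ in $\overline S$, which contains $W$, onto $\overline\Omega\subseteq X^2_K$. We identify these two closures. Then
$$W=\overline\Omega\cap B,\qquad S\cap W=\Omega\qquad\text{and}\qquad p=0\in\partial\Omega.\tag{0.6}$$

**4 - The boundary.** We say that two distinct points $a,b\in\overline\Omega$ are *linked* if they are the limits of sequences $(a_m)$ and $(b_m)$ in $\Omega$ such that $\xi(b_m)-\xi(a_m)\to0$.

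**Lemma 4.1**

*If $a$ and $b$ are linked, then $[a,b]\subseteq\partial\Omega$, and $\overline e$ sends this segment, parametrised by arc length in $X^2_K$, to a unit-speed geodesic of $X^3_c$.*

**Proof:** Let $\gamma_m$ be the parametrisation of $[a_m,b_m]$ by arc length with respect to $\mathrm{I}$. The left-hand side of (0.5), evaluated at $(a_m,b_m)$, tends to zero. Since $a\neq b$, and since $\rho$ and $G^{\pm1}$ are bounded, it follows that
$$\int\mathrm{II}(\dot\gamma_m,\dot\gamma_m)\,ds\to0.\tag{0.7}$$
If $[a,b]$ contained a point of $\Omega$, then $\mathrm{II}$ would be uniformly positive on a small disc about that point. For large $m$, $\gamma_m$ would spend a definite time in this disc, contradicting (0.7). Hence $[a,b]\subseteq\partial\Omega$.

As $\gamma_m$ is a geodesic of $S$, the covariant acceleration of $e\circ\gamma_m$ in $X^3_c$ has norm $\mathrm{II}(\dot\gamma_m,\dot\gamma_m)$. The unit-speed curves $e\circ\gamma_m$, which have bounded length and lie in a fixed compact set, thus solve the geodesic equation up to an error tending to zero in $L^1$. Along a subsequence their initial velocities converge, and then, by Grönwall's inequality, the curves converge to a unit-speed geodesic. By continuity of $\overline e$, this limit is the restriction of $\overline e$ to $[a,b]$. $\square$

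Linked points are supplied by the following area argument, which is the heart of the proof.

**Lemma 4.2**

*Let $(a_m)$ be a sequence in $\Omega\cap B'$ converging to $0$, and let $\tau$ be a unit vector. After passing to a subsequence, there are points $b_m\in\Omega\cap\partial B'$, converging to some $b\in\partial B'$, such that*
$$\xi(b_m)-\xi(a_m)\to0\qquad\text{and}\qquad\langle\tau,b\rangle\geqslant0.$$

**Proof:** The set $E:=\xi(\Omega\cap B')$ is open, since $\xi$ is a local diffeomorphism. It has finite area, since $\mathrm{Det}(D\xi)\leqslant C$. The properness of $\xi$ on $\Omega\cap\overline{B'}$ has two consequences. First, $\xi(\Omega\cap\overline{B'})$ is closed, so that
$$\partial E\subseteq\xi(\Omega\cap\partial B').\tag{0.8}$$
Second, $|\xi(a_m)|\to\infty$, because $0\notin\Omega$. The area of the part of $E$ within unit distance of $\xi(a_m)$ therefore tends to zero.

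Fix $\epsilon\in\,]0,1[$, and consider the closed circular sector with vertex $\xi(a_m)$, axis $\tau$, radius $\epsilon$ and angle $\epsilon$. Its area is independent of $m$, so that, for large $m$, it is not contained in $E$. Since its vertex lies in $E$, it meets $\partial E$. By (0.8), it thus contains a point $\xi(b_m)\neq\xi(a_m)$ with $b_m\in\Omega\cap\partial B'$.

Letting $\epsilon$ tend to zero along a subsequence, we obtain non-zero vectors $\eta_m:=\xi(b_m)-\xi(a_m)$ with $\eta_m\to0$ and $\eta_m/|\eta_m|\to\tau$. We may also suppose that $(b_m)$ converges to some $b\in\partial B'$. By (0.5), $\langle\eta_m/|\eta_m|,b_m-a_m\rangle>0$, and taking limits yields $\langle\tau,b\rangle\geqslant0$. $\square$

**Lemma 4.3**

*There exists $b\in\partial B'$ such that $b$ and $-b$ are linked.*

**Proof:** Choose a sequence $a_m\to0$ in $\Omega\cap B'$. Apply Lemma 4.2 with any $\tau$ to obtain $b_m\to b$. Apply it again, to the resulting subsequence and with $\tau=-b/|b|$, to obtain $b'_m\to b'$. Then $\langle b,b'\rangle\leqslant0$, so that $0$, $b$ and $b'$ are distinct. Since the same sequence $(a_m)$ serves for both $b$ and $b'$, these three points are pairwise linked. By Lemma 4.1, the three segments joining them lie in $\partial\Omega$.

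Suppose that these segments form a non-degenerate triangle. As $\Omega$ is convex, each side spans a supporting line of $\Omega$, and $\Omega$ lies on the same side of this line as the opposite vertex. Thus $\Omega$ is contained in the interior of the triangle, and hence in $B'$. This is impossible, because $b_m\in\Omega\cap\partial B'$. The three points are therefore collinear, and $b'=-b$. $\square$

It remains to assemble the pieces.

**Proof of Theorem 1.1:** Suppose first that $S$ is simply-connected, and let $p\in\partial S$. By Lemmas 4.1 and 4.3, $\partial\Omega$ contains a segment $[-b,b]$ which $\overline e$ sends to a unit-speed geodesic. The convex set $\Omega$ lies on one side of this segment, and contains the interior of the triangle spanned by the segment and any point of $\Omega$. It therefore coincides near $0$ with an open half-plane. By (0.6), we obtain the following property.

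$(*)$ *Some ball about $p$ in $\overline S$ is isometric to a half-disc in $X^2_K$, diameter included. The point $p$ corresponds to the centre and $\partial S$ to the diameter, along which $\overline e$ is a unit-speed geodesic.*

We next verify $(*)$ for general $S$. Let $\pi:\Sigma\to S$ be the universal cover, with deck group $\Gamma$. Then $(\Sigma,e\circ\pi)$ is a $k$-surface, and both $\pi$ and the isometric action of $\Gamma$ extend to $\overline\Sigma$. By continuity,
$$d(\pi(a),\pi(b))=\underset{g\in\Gamma}{\mathrm{Inf}}\;d(a,gb)\qquad\text{for all }a,b\in\overline\Sigma.\tag{0.9}$$
The map $\pi:\overline\Sigma\to\overline S$ is onto, since every point of $\overline S$ is the limit of a path of finite length in $S$, and such paths lift. By (0.9), $\pi^{-1}(\partial S)=\partial\Sigma$, because $\partial\Sigma$ is closed and $\Gamma$-invariant.

Let $q\in\partial\Sigma$. We claim that there exists $\delta>0$ such that $d(q,gq)\geqslant\delta$ for all $g\neq1$. Otherwise, $g_mq\to q$ for some sequence of non-trivial elements of $\Gamma$. In the half-disc about $q$, let $a\in\Sigma$ be the point at a small height $\epsilon$ on the perpendicular to the diameter at $q$. Then
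$$d(g_ma,g_mq)=d(g_ma,\partial\Sigma)=\epsilon,$$
so that, for large $m$, $g_ma$ is the point at height $\epsilon$ on the perpendicular at $g_mq$. Hence $g_ma\to a$. This cannot happen for non-trivial deck transformations, and the claim follows. By (0.9), $\pi$ maps the ball of radius $\delta/4$ about $q$ isometrically onto the ball of the same radius about $\pi(q)$. Thus $(*)$ holds at every point of $\partial S$.

The half-discs given by $(*)$ are the required boundary charts. Indeed, a local isometry from the interior of a half-disc into $X^2_K$ is the restriction of a global isometry, and so is its continuous extension to the diameter. This shows that these charts are compatible with one another and with those of $S$. It also shows that they are compatible with the charts of any other extension of the structure of $S$, which gives uniqueness. Finally, by $(*)$, $\overline e$ is locally, and hence globally, a unit-speed geodesic along each component of $\partial S$. $\square$

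**Proof of Corollary 1.2:** By Theorem 1.1, the complete length space $\overline S$ is locally compact. By the Hopf–Rinow theorem for length spaces, any two points of $S$ are joined by a shortest path in $\overline S$. In each chart this path is a geodesic of $X^2_K$. A geodesic in a half-disc which meets the diameter at an interior time runs along it. The set of times at which the path lies in $\partial S$ is thus open and closed, and is therefore empty.

If $S$ is simply-connected and $K<0$, then two geodesics with the same end-points are sent by $\phi$ to the same geodesic segment of $X^2_K$. They thus have the same initial direction and length, and so coincide. $\square$

**Proof of Theorem 1.3:** Here $K>0$. Suppose that $\partial S$ is non-empty. By Theorem 1.1, the double of $\overline S$ is a complete surface of constant curvature $K$, and each component of $\partial S$ is a complete geodesic in it. The double is covered by the sphere $X^2_K$, so that all its unit-speed geodesics are $2\pi/\sqrt K$-periodic. Applying $\overline e$ yields a $2\pi/\sqrt K$-periodic unit-speed geodesic of $X^3_c$. However, $X^3_c$ has no periodic geodesics when $c\leqslant0$, and when $c>0$ their least period is $2\pi/\sqrt c>2\pi/\sqrt K$.

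Hence $\partial S$ is empty and $\mathrm{I}$ is complete. As in [11], we conclude by Liebmann's classical theorem, which states that a *complete* immersed surface in $X^3_c$ of constant extrinsic curvature $k>\mathrm{Max}(0,-c)$ is a geodesic sphere (see [12]). $\square$

**5 - Bibliography.**

[1] Bonsante F., Seppi A., Smillie P., Entire surfaces of constant curvature in Minkowski 3-space, arXiv:1805.08024

[2] Caffarelli L. A., A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity, *Ann. of Math.*, **131**, (1990), 129–134

[3] Ferus D., A remark on Codazzi tensors in constant curvature spaces, in *Global differential geometry and global analysis*, Lecture Notes in Mathematics, **838**, Springer, (1981)

[4] Labourie F., Problèmes de Monge–Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[5] Minty G. J., Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.*, **29**, (1962), 341–346

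[6] Nie X., (In)finiteness of slopes for Monge–Ampère equations at flat boundary pieces, arXiv:2610.12165

[7] Nie X., Seppi A., Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space, arXiv:1903.08139

[8] Nitsche J. C. C., Elementary proof of Bernstein's theorem on minimal surfaces, *Ann. of Math.*, **66**, (1957), 543–544

[9] Schnürer O. C., Convex functions with unbounded gradient, arXiv:math/0504567

[10] Shima H., Yagi K., Geometry of Hessian manifolds, *Differential Geom. Appl.*, **7**, (1997), 277–290

[11] Smith G., On quasicomplete $k$-surfaces in $3$-dimensional space-forms, arXiv:2211.14868

[12] Spivak M., *A comprehensive introduction to differential geometry*, Vols. III and IV, Publish or Perish, (1999)
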